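\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}
\title[Roughness of mismatched conformal weldings]{Roughness of conformal weldings of Gaussian multiplicative chaos with different parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glue two disks conformally so that Gaussian multiplicative chaos measures on their boundaries are matched. For independent measures with equal parameters the interface is of SLE type, but no such description is available when the parameters differ. We prove that for any two distinct subcritical parameters, every arc of the interface has Hausdorff dimension at least $1+c_0$, where $c_0>0$ is deterministic. This holds under any coupling of the two measures, simultaneously for all rotations and all solutions of the welding problem. It applies to the curves of Astala, Jones, Kupiainen and Saksman and to the two-parameter curves of Kupiainen, McAuley and Saksman. The proof combines a decoupling inequality across scales with a reflection argument showing that the interface is rough wherever both measures are regular.
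\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
The Riemann maps of the two sides of a Jordan curve induce a homeomorphism of the circle, called its \emph{welding}. Jones proposed to construct random curves by prescribing a random welding. The natural source of such homeomorphisms is the \emph{Gaussian multiplicative chaos} (GMC) $\tau=e^{\beta X}dt$, where $X$ is the trace of the Gaussian free field on the circle and $0\le\beta<\sqrt2$; see \cite{Kah85,RV14,BP25}. Up to normalization, this is the boundary length of Liouville quantum gravity with $\gamma=\sqrt2\beta$.

Astala, Jones, Kupiainen and Saksman \cite{AJKS11} solved the problem of welding $\tau$ to arc length for every $\beta<\sqrt2$. Sheffield \cite{She16} showed that welding two independent quantum wedges with the same parameter produces $\mathrm{SLE}_\kappa$ with $\kappa=2\beta^2$; see \cite{FS25} for the version on the circle. More recently, Kupiainen, McAuley and Saksman \cite{KMS23} welded two independent GMC measures with small and possibly \emph{different} parameters; see also \cite{BK23}.

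For equal parameters the interface has dimension $1+\beta^2/4$, by Beffara's theorem \cite{Bef08}. For different parameters the curve is obtained from a degenerate Beltrami equation, and to our knowledge no nontrivial lower bound on its dimension has been proved. A singular welding does force the set of tangent points to have zero length \cite{BCGJ89}. It does not force the dimension to exceed $1$, by an example of Bishop \cite{Bis88}. Rohde \cite{Roh91} studied the relation between singularity and dimension for quasicircles, but GMC weldings are not quasisymmetric. In this article we prove that the dimension exceeds $1$ for every pair of distinct subcritical parameters.

\subsection{Lower bound on the dimension of welding curves}
Let $\Gamma\subset\mathbb C$ be a Jordan curve. Let $f_1$ and $f_2$ be conformal maps from the inside and the outside of the unit circle onto the inside and the outside of $\Gamma$, extended continuously to the circle. Put
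\[
g(z)=f_1(e^{2\pi iz})\quad(\operatorname{Im}z\ge0),\qquad g_*(z)=f_2(e^{2\pi iz})\quad(\operatorname{Im}z\le0).
\]
The welding is an increasing homeomorphism $h$ of $\R$ with $g=g_*\circ h$ on $\R$. We view measures on the circle as $1$-periodic measures on $\R$. We say that $h$ \emph{matches $\tau_1$ with $\tau_2$} on a nonempty open interval $J$ if, for some continuous $w:J\to\R$,
\begin{equation}\label{eq:match}
\tau_2(h(E))=\int_E e^{w}\,d\tau_1\qquad\text{for all Borel }E\subset J .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\tau_1,\tau_2$ be GMC measures with distinct parameters $\beta_1,\beta_2\in[0,\sqrt2)$, coupled in any way. There is $c_0=c_0(\beta_1,\beta_2)>0$ such that, almost surely, the following holds for all $\Gamma,f_1,f_2$ and $J$. If $h$ matches $\tau_1$ with $\tau_2$ on $J$, then
\[
\dim_{\rm H}g(J)\ge1+c_0 .
\]
\end{theorem}

The weldings of \cite{AJKS11} and \cite{KMS23} satisfy \eqref{eq:match} on $\R$ with $w$ constant. In the former, one of the parameters is $0$. We therefore obtain:

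\begin{corollary}
Almost surely, every nontrivial subarc of the curve of \cite{AJKS11} with $0<\beta<\sqrt2$ has Hausdorff dimension strictly greater than $1$. The same holds for the curves of \cite{KMS23} with $\beta_1\ne\beta_2$, for every choice of the relative rotation.
\end{corollary}

\begin{remark}[The hypotheses]
For arbitrary couplings the condition $\beta_1\neq\beta_2$ is necessary, since welding $\tau$ to itself by the identity gives a circle. The theorem neither uses nor proves existence, uniqueness or removability of a solution. Because $w$ is arbitrary, it also covers fields that differ locally from $X$ by a continuous function.
\end{remark}

\begin{remark}[The constant]
The constant $c_0$ comes from a compactness argument and is not explicit. We do not determine the exact dimension.
\end{remark}

A curve that bends at a positive fraction of scales tends to have dimension above $1$; see \cite{BJ97,BJPP97,AB99} for geometric forms of this principle. The welding gives no direct access to Euclidean scales, so we measure bending in the conformal coordinate, using Makarov's martingale \cite{Mak89}.

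Let $b=\log g'$. Since $g$ is injective on vertical strips of width $1$, Koebe's theorem gives
\begin{equation}\label{eq:bloch}
y\,|b'(x+iy)|\le8\qquad(0<y\le1).
\end{equation}
Hence a primitive $B$ of $b$ extends continuously to $\R$. For a dyadic interval $I$ with endpoints $a<a'$ and length $|I|\le1$, set
\[
S_I=\frac{\operatorname{Re}(B(a')-B(a))}{|I|},\qquad z_I=\frac{a+a'}2+i|I| .
\]
Integrating $b$ along the other three sides of the square above $I$ shows that $|S_I-\log|g'(z_I)||$ is bounded by an absolute constant. If $I_{\rm l},I_{\rm r}$ are the left and right halves of $I$, then
\[
D_I:=S_{I_{\rm l}}-S_I=S_I-S_{I_{\rm r}},\qquad |D_I|\le C_0,
\]
with $C_0$ absolute. Write $I_k(x)$ for the half-open dyadic interval of length $2^{-k}$ containing $x$.

\begin{defn}
A dyadic interval $I$ is \emph{$\delta$-rough} if $|D_I|\ge\delta$. We let $N_n(x)$ be the number of $k<n$ for which $I_k(x)$ is $\delta$-rough.
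\end{defn}

The following estimate carries all the probabilistic content of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:rough}
There are $\delta,a,c_1>0$, depending only on $\beta_1,\beta_2$, such that almost surely the following holds. Whenever a welding $h$ matches $\tau_1$ with $\tau_2$ on $J$, there is a dyadic interval $I^0\subset J$ with
\begin{equation}\label{eq:rough}
\Leb\{x\in I^0:N_n(x)<an\}\le e^{-c_1n}\qquad\text{for all large }n .
\end{equation}
\end{proposition}

We deduce the theorem by tilting Lebesgue measure towards the points where $g$ expands, as in \cite{Mak89}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In this proof, $c$ and $C$ may depend on $g$ and $I^0$. Let $|I^0|=2^{-k_0}$. For $x\in I^0$ and $n\ge k_0$ put
\[
S_n=S_{I_n(x)}-S_{I^0},\qquad Q_n=\sum_{k_0\le k<n}D_{I_k(x)}^2 .
\]
Fix $\theta\in(0,\frac12]$ with $\theta C_0\le\frac12\min(1,c_1)$ and $\theta C_0^2\le\log\frac32$. Let $\varrho$ be the probability measure on $I^0$ that gives the left half of each dyadic $I\subset I^0$ the fraction $(1+\theta D_I)/2$ of the mass of $I$. Then
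\begin{equation}\label{eq:tilt}
\varrho(I_n(x))\le2^{k_0-n}e^{\theta S_n}.
\end{equation}
Under $\varrho$, the sequence $S_n-\theta Q_n$ is a martingale with bounded increments, so it is $o(n)$ almost everywhere. The set in \eqref{eq:rough} is a union of dyadic intervals of length $2^{-n}$, so by \eqref{eq:tilt} its $\varrho$-measure is at most $Ce^{-c_1n/2}$. Put $a_*=a\delta^2/2$ and fix $\eta\in(0,\frac1{10})$. By the Borel--Cantelli lemma there are $n_0$ and a set $E$ with $\varrho(E)>0$ on which
\[
|S_n-\theta Q_n|\le\eta n,\qquad Q_n\ge a_*n\qquad(n\ge n_0).
\]

Let $r_n=2^{-n}e^{\theta Q_n}$, so that $r_{n+1}/r_n\in[\frac12,\frac34]$. Consider a disk $\Delta$ of small radius $\rho$ and a point $x\in E$ with $g(x)\in\Delta$. Let $n=n(x)$ be the first index with $r_n\le\rho$, and let $I=I_n(x)$. Then $r_n\ge\rho/2$ and $\log_2(1/\rho)\le n\le4\log(1/\rho)$. By Koebe's theorem,
\[
|g(x)-g(z_I)|\le C\sum_{l\ge n}2^{-l}e^{S_l}\le C\rho^{1-4\eta},
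\]
and the image of the disk with center $z_I$ and radius $|I|/4$ contains the disk with center $g(z_I)$ and radius $c\rho^{1+4\eta}$. These images are disjoint for distinct $I$. Comparing areas, at most $C\rho^{-16\eta}$ intervals $I$ arise as $x$ varies. By \eqref{eq:tilt}, each satisfies
\[
\varrho(I)\le Cr_ne^{-\theta(1-\theta)Q_n+\eta n}\le C\rho^{1+c_0-4\eta},\qquad c_0:=\frac{\theta(1-\theta)a_*}{\log2}.
\]
Thus $\varrho(E\cap g^{-1}(\Delta))\le C\rho^{1+c_0-20\eta}$. The mass distribution principle gives $\dim_{\rm H}g(I^0)\ge1+c_0-20\eta$, and we let $\eta\to0$.
\end{proof}

Section~\ref{sec:gmc} collects the facts about GMC that we need. Section~\ref{sec:reg} concerns a single measure, and shows that regular scales account for a definite part of the decay of mass around every point. Section~\ref{sec:rough} compares the two measures and proves Proposition~\ref{prop:rough}.

From now on, $c$ and $C$ are positive deterministic constants that depend only on $\beta_1,\beta_2$, unless stated otherwise. Terms written $O(1)$, and the threshold in ``for all large $n$'', may depend on the sample and on the curve. They never depend on the point $x$.

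\section{Definition and some properties of the chaos}\label{sec:gmc}
Let $X$ be the centered Gaussian distribution on $\R/\mathbb Z$ with covariance $K(t-v)$, where $K(u)=-\log|2\sin\pi u|$. Let $X_\varepsilon$ be its convolution with a smooth compactly supported mollifier. For $\beta\in[0,\sqrt2)$, the GMC measure is the limit in probability
\[
\tau(dt)=\lim_{\varepsilon\to0}e^{\beta X_\varepsilon(t)-\frac{\beta^2}2\Var X_\varepsilon(t)}\,dt .
\]
We use three standard facts; see \cite[Section~2]{RV14} and \cite[Chapter~3]{BP25}.

\begin{enumerate}
\item[(P1)] \emph{Moments.} For every real $q<2/\beta^2$ and every interval $E$ with $|E|\le1$,
\[
\E\,\tau(E)^q\le C_q|E|^{\zeta(q)},\qquad\zeta(q)=q-q(q-1)\beta^2/2 .
\]
\item[(P2)] \emph{Change of measure.} Let $Y$ be a real multiple of the average of $X$ over an interval. Weighting the law by $e^{Y-\Var Y/2}$ multiplies $\tau$ by the density $e^{\beta\Cov(Y,X(\cdot))}$. Also, for $F\ge0$,
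\[
\E[\tau(E)F(\tau)]=\int_E\E F\big(e^{\beta^2K(t-\cdot)}\tau\big)\,dt .
\]
\item[(P3)] \emph{Locality.} Let $W$ be a closed interval and $W'$ an open interval containing it. The restriction of $\tau$ to $W$, modulo a constant factor, is determined by the variables $\langle X,\Phi'\rangle$ with $\Phi\in C_c^\infty(W')$.
\end{enumerate}

Put
\[
d_i=1-\beta_i^2/2,\qquad s=\tfrac13\min(d_1,d_2,|d_1-d_2|),\qquad\alpha=s^2 .
\]
Then $1+s<2/\beta_i^2$, and the intervals $[d_i-s,d_i+s]$, $i=1,2$, are disjoint. Until Section~\ref{sec:rough} we fix $i$ and drop it from the notation. For a measure $\sigma$ on $[0,1]$ define
\[
\cN(\sigma)=\sum_{E}\Big(|E|^{-s(d-s)}\sigma(E)^{1+s}+|E|^{s(d+s)}\sigma(E)^{1-s}+|E|^4\sigma(E)^{-1}\Big),
\]
where $E$ runs over the closed dyadic subintervals of $[0,1]$. Note that $\cN\ge1$.

\begin{lemma}\label{lem:N}
Suppose $\cN(\sigma)\le M$.
\begin{enumerate}
\item[(i)] For every interval $E\subset[0,1]$, we have $|E|^4/(256M)\le\sigma(E)\le4M|E|^\alpha$.
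\item[(ii)] The measure $\sigma$ is carried by a set of Hausdorff dimension at most $d+s$, and it charges no set of dimension less than $d-s$.
\item[(iii)] We have $\cN(\sigma/\sigma([0,1]))\le M^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For dyadic $E$, the first and third terms give $|E|^4/M\le\sigma(E)\le M|E|^\alpha$. This implies (i). Taking $E=[0,1]$ gives (iii). The first two sums equal
\[
\int\sum_k\Big[\Big(\frac{\sigma(I_k(x))}{2^{-k(d-s)}}\Big)^s+\Big(\frac{2^{-k(d+s)}}{\sigma(I_k(x))}\Big)^s\Big]\sigma(dx).
\]
So for $\sigma$-almost every $x$ we have $2^{-k(d+s)}\le\sigma(I_k(x))\le2^{-k(d-s)}$ for all large $k$. Billingsley's lemma gives (ii).
\end{proof}

For an interval $A=[a,a+r]$, let $X_A$ be the average of $X$ over $A$, and define a measure on $[0,1]$ by
\[
\sigma_A(E)=r^{-1-\beta^2/2}e^{-\beta X_A}\,\tau(a+rE).
\]
For any measure $\mu$ we write $\mu^A$ for the probability measure $E\mapsto\mu(a+rE)/\mu(A)$ on $[0,1]$.

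\begin{lemma}\label{lem:mom}
We have $\E\,\cN(\tau|_{[0,1]})\le C$. If $|A|\le\frac1{16}$, then $\E\,\sigma_A([0,1])^q\le C_q$ for all $q\le1+s$, and
\[
\mathbb P[\cN(\tau^A)>M]\le CM^{-1/3}.
\]
\end{lemma}

\begin{proof}
Both $\Var X_A$ and $\Cov(X_A,X(t))$, for $t\in A$, are within $C$ of $\log(1/r)$. Applying (P2) with $Y=-q\beta X_A$ and then (P1), we get for intervals $E\subset[0,1]$
\[
\E\,\sigma_A(E)^q\le C_q\,r^{-q-q\beta^2/2}\,r^{q^2\beta^2/2}\,(r|E|)^{\zeta(q)}=C_q|E|^{\zeta(q)} .
\]
Hence the intervals of length $2^{-k}$ contribute at most $C(2^{-ks^2d}+2^{-k(2-\beta^2)})$ to $\E\,\cN(\sigma_A)$. The same holds for $\tau|_{[0,1]}$ by (P1). Sum over $k$, and use Markov's inequality with Lemma~\ref{lem:N}(iii).
\end{proof}

\section{Regular scales}\label{sec:reg}
For $x\in\R$ and $j\ge4$, let $t_j=t_j(x)$ be the right endpoint of $I_j(x)$ plus $2^{-j}$, and let
\[
A_j=A_j(x)=[t_{j+1},t_j].
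\]
This is a dyadic interval of length $2^{-j}$ or $2^{-j-1}$. It is determined by $I_{j+1}(x)$ and lies in $x+[2^{-j-1},2^{-j+1}]$. We measure the decay of mass to the right of $x$ by
\[
u_j=u_j(x)=-\log\tau([x,t_j]),\qquad U_j=U_j(x)=[u_j,u_{j+1}].
\]
By Lemmas~\ref{lem:N}(i) and~\ref{lem:mom}, almost surely
\begin{equation}\label{eq:holder}
\kappa n\le u_n(x)\le3n\qquad\text{for all large $n$ and all }x,\qquad\kappa:=\alpha/2 .
\end{equation}

\begin{defn}
A scale $j\ge4$ is \emph{$M$-regular at $x$} if $\cN(\tau^{A_j})\le M$ and $\tau(A_j)\le M\tau(A_{j+1})$. Otherwise it is \emph{irregular}.
\end{defn}

Since $A_{j+1}\subset[x,t_{j+1}]$, a regular scale has $|U_j|\le\log(1+M)$.

\begin{proposition}\label{prop:reg}
There is $\varphi=\varphi(s)>0$ with the following property. For every $\gamma>0$ and all sufficiently large $M$, almost surely, for all large $n$:
\begin{enumerate}
\item[(a)] for every $x$, we have $\sum_{j<n\ \mathrm{regular}}|U_j(x)|\ge\varphi n$;
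\item[(b)] for all $x\in[0,1]$ outside a set of Lebesgue measure at most $e^{-\gamma n/4}$, we have $\sum_{j<n\ \mathrm{irregular}}(1+|U_j(x)|)\le\gamma n$.
\end{enumerate}
\end{proposition}

Part (a) holds at every point, and this is what lets us treat all couplings and rotations at once. It is similar in spirit to the estimate on Lehto integrals in \cite{AJKS11}, though the proof is different. We need two lemmas. The first is proved in Section~\ref{sec:dec}.

\begin{lemma}\label{lem:dec}
Fix $x$ and $m\ge3$. Let $W_k=x+[2^{-b_k},2^{-a_k}]$ be finitely many intervals with $3\le a_k<b_k$ and $a_{k+1}\ge b_k+m$. Let $F_k\ge0$ be a function of the restriction of $\tau$ to $W_k$ modulo a constant factor. Then
\[
\E\prod_kF_k\le\prod_k(\E F_k^p)^{1/p},\qquad p=1+C2^{-m}.
\]
\end{lemma}

\begin{lemma}\label{lem:ratio}
For $4\le l<l'$, let $R_{l,l'}=\tau(A_l\cup\dots\cup A_{l'})/\tau(A_{l'})$. Then $\E R_{l,l'}^{1+s/2}\le C^{l'-l}$.
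\end{lemma}

\begin{proof}
For $l\le j\le l'$,
\[
\frac{\tau(A_j)}{\tau(A_{l'})}=\Big(\frac{|A_j|}{|A_{l'}|}\Big)^{1+\beta^2/2}e^{\beta(X_{A_j}-X_{A_{l'}})}\,\frac{\sigma_{A_j}([0,1])}{\sigma_{A_{l'}}([0,1])}.
\]
The Gaussian variable in the exponent has variance at most $C(l'-l)$. By Lemma~\ref{lem:mom}, the last numerator has a bounded moment of order $1+s$, and the last denominator has bounded negative moments of all orders. Apply H\"older's inequality and sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Put $q=1+s/4$, and fix $m$ so large that $pq\le1+s/2$ in Lemma~\ref{lem:dec}. It suffices to prove (b) for each $\gamma$, and (a) for $\gamma=(1-1/q)\kappa/2$, since both statements persist when $M$ increases.

\emph{Step 1: irregular scales are few.} Fix $\varepsilon>0$. We claim that for large $M$, almost surely, for all large $n$ and all $x$, at most $\varepsilon n$ scales $j<n$ are irregular.

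By Lemmas~\ref{lem:mom} and~\ref{lem:ratio}, a given scale is irregular with probability at most $CM^{-1/3}$. This event depends only on $\tau$ restricted to $x+[2^{-j-2},2^{-j+1}]$, modulo a constant factor. Among more than $\varepsilon n$ irregular scales, we can choose $\varepsilon n/(m+3)$ that are at least $m+3$ apart. There are at most $2^n$ choices for this set and, by periodicity, $2^{n+1}$ choices for $I_{n+1}(x)$. Since $p\le2$, Lemma~\ref{lem:dec} bounds the probability of failure at $n$ by
\[
2^{2n+1}\big(CM^{-1/3}\big)^{\varepsilon n/(2m+6)} .
\]
This is summable when $M$ is large.

\emph{Step 2: a moment bound for sets of scales.} Let $\mathcal S\subset\{4,\dots,n-1\}$. Split $\mathcal S$ into groups, starting a new group at each gap of size at least $m+3$. To a group with first element $l$ and last element $l'$ attach the ratio $R_{l,l'+1}$. Let $P_{\mathcal S}(x)$ be the product of these ratios. Since
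\[
u_{l'+1}-u_l=\log\Big(1+\frac{\tau(A_l\cup\dots\cup A_{l'})}{\tau([x,t_{l'+1}])}\Big)\le\log R_{l,l'+1},
\]
we have
\begin{equation}\label{eq:PS}
\sum_{j\in\mathcal S}|U_j(x)|\le\log P_{\mathcal S}(x).
\end{equation}
The numbers $l'+1-l$ add up to at most $(m+3)|\mathcal S|$. Lemmas~\ref{lem:dec} and~\ref{lem:ratio} therefore give
\begin{equation}\label{eq:m1}
\E P_{\mathcal S}(x)^q\le C^{|\mathcal S|}.
\end{equation}

Now suppose that $\mathcal S\subset\{4,\dots,n-7\}$. Then $P_{\mathcal S}(x)$ depends on $x$ only through $I=I_n(x)$. Let $I^+$ be the union of $I$ and its right neighbor. For $t\in I^+$ and $v\in A_j$ with $j\le n-6$, the value $K(t-v)$ is within $C$ of $j\log2$. So multiplying $\tau$ by $e^{\beta^2K(t-\cdot)}$ changes $R_{l,l'+1}$ by a factor at most $C^{l'+1-l}$. By (P2) and \eqref{eq:m1},
\begin{equation}\label{eq:m2}
\E[\tau(I^+)P_{\mathcal S}(x)^q]\le2^{1-n}C^{|\mathcal S|}.
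\end{equation}

Choose $\varepsilon<\min(\gamma/2,1/20)$ so small that, for the constants in \eqref{eq:m1} and \eqref{eq:m2},
\[
\sum_{|\mathcal S|\le\varepsilon n}C^{|\mathcal S|}\le e^{\gamma n/8}.
\]
Then choose $M$ by Step 1. Below, $\mathcal S$ ranges over sets of size at most $\varepsilon n$.

\emph{Step 3: proof of (b).} By \eqref{eq:m1}, Markov's inequality and the Borel--Cantelli lemma, almost surely
\[
\int_0^1\sum_{\mathcal S}P_{\mathcal S}(x)^q\,dx\le e^{\gamma n/4}\qquad\text{for all large }n .
\]
So outside a set of measure $e^{-\gamma n/4}$, we have $P_{\mathcal S}(x)\le e^{\gamma n/2}$ for every $\mathcal S$. Take $\mathcal S$ to be the set of irregular scales and use \eqref{eq:PS}.

\emph{Step 4: proof of (a).} Sum \eqref{eq:m2} over $\mathcal S$ and over the $2^n$ intervals $I$. Almost surely, for all large $n$, we get $\tau(I^+)P_{\mathcal S}(x)^q\le e^{\gamma n}$ for all $x$ and all $\mathcal S\subset\{4,\dots,n-7\}$. Since $[x,t_n]\subset I^+$, \eqref{eq:PS} yields
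\begin{equation}\label{eq:sparse}
\sum_{j\in\mathcal S}|U_j(x)|\le\frac{u_n(x)+\gamma n}{q}.
\end{equation}
Given $x$ and large $n$, Step 1 provides $n'\in[n/2,n]$ such that the scales $n'-6,\dots,n'-1$ are all regular. Apply \eqref{eq:sparse} at $n'$ to the set of irregular scales below $n'$. By \eqref{eq:holder},
\[
\sum_{j<n'\ \mathrm{regular}}|U_j|\ge\Big(1-\frac1q\Big)u_{n'}-\gamma n'-O(1)\ge\Big(1-\frac1q\Big)\frac{\kappa n}4-O(1).
\]
This proves (a) with $\varphi=(1-1/q)\kappa/5$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dec}}\label{sec:dec}
We use the Gaussian H\"older inequality of Chen, Dafnis and Paouris \cite[Theorem~1]{CDP15}. Let $Y_1,\dots,Y_N$ be jointly Gaussian centered vectors whose covariance matrix is at most $p$ times its block diagonal part. Then for all measurable $F_k\ge0$,
\[
\E\prod_kF_k(Y_k)\le\prod_k\big(\E F_k(Y_k)^p\big)^{1/p}.
\]
By truncation and martingale convergence, this extends to countable Gaussian families $Y_k$.

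Translate so that $x=0$. By (P3), it is enough to show that
\begin{equation}\label{eq:schur}
\Var\sum_kZ_k\le p\sum_k\Var Z_k
\end{equation}
whenever $Z_k=\langle X,\Phi_k'\rangle$ with $\Phi_k\in C_c^\infty((2^{-b_k-1},2^{-a_k+1}))$. Expanding in Fourier series gives
\[
\Var Z_k=c\iint_{(\R/\mathbb Z)^2}\frac{(\Phi_k(v)-\Phi_k(t))^2}{\sin^2\pi(v-t)}\,dv\,dt\ge c\int\frac{\Phi_k(v)^2}{v}\,dv ,
\]
where the inequality comes from keeping only $t\in[-v,0]$.

Let $k<k'$. If $v$ and $t$ lie in the supports of $\Phi_k$ and $\Phi_{k'}$, then $t\le v/2$, so $|K''(v-t)|\le Cv^{-2}$. Integrating by parts and applying Cauchy--Schwarz,
\[
|\Cov(Z_k,Z_{k'})|\le C\int\frac{|\Phi_k(v)|}{v^2}\,dv\int|\Phi_{k'}(t)|\,dt\le C2^{b_k-a_{k'}}\sqrt{\Var Z_k\,\Var Z_{k'}} .
\]
Since $a_{k'}-b_k\ge m(k'-k)$, summing over pairs gives \eqref{eq:schur}. \qed

\section{Rough intervals of the welding}\label{sec:rough}
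We write $\cN_1,\cN_2$ for the functionals associated with $\beta_1,\beta_2$. The next lemma is deterministic. It says that gluing two regular pieces of different dimensions creates a rough interval of comparable size.

\begin{lemma}\label{lem:rigid}
For all $M,\omega>0$ there are $\delta>0$ and $L\in\mathbb N$ with the following property. Let $h$ be the welding of a Jordan curve, and let $A,A'$ be dyadic intervals of length at most $\frac1{16}$. Let $\mu_1,\mu_2$ be measures on $A,A'$ with $\cN_1(\mu_1^A)\le M$ and $\cN_2(\mu_2^{A'})\le M$. Suppose that an interval $E\subset A$ satisfies $h(E)\subset A'$, that $h$ pushes $\mu_1|_E$ forward to $\mu_2|_{h(E)}$, and that
\[
\mu_1(E)\ge\omega\mu_1(A),\qquad\mu_2(h(E))\ge\omega\mu_2(A').
\]
Then $A$ contains a $\delta$-rough dyadic interval of length at least $2^{-L}|A|$.
\end{lemma}

We prove it in Section~\ref{sec:rigid}, after using it.

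\begin{proof}[Proof of Proposition~\ref{prop:rough}]
Put $\Lambda=\lceil4/\kappa\rceil$ and $\gamma=\varphi/(4\Lambda)$. Choose $M$ so that Proposition~\ref{prop:reg} holds for both $\tau_1$ and $\tau_2$. We work on the event that its conclusions and \eqref{eq:holder} hold for both measures. This event has probability one under any coupling.

Shrink $J$ so that $w$ is bounded, with oscillation at most $\log2$. Set $\mu_1=e^w\tau_1$ on $J$, and choose a dyadic interval $I^0$ whose closure lies in $J$. Let $x\in I^0$ and $y=h(x)$. Consider the decreasing map
\[
\psi(t)=-\log\mu_1([x,t])=-\log\tau_2([y,h(t)]),\qquad t\in J,\ t>x .
\]
There is $j_0$, independent of $x$, such that for $j,l\ge j_0$ the intervals
\[
V_j=\psi(A_j(x)),\qquad V_l'=\psi\big(h^{-1}(A_l(y))\big)
\]
are defined. Here $V'_l$ is the interval $U_l(y)$ of $\tau_2$. The endpoints of $V_j$ are within $O(1)$ of those of the interval $U_j(x)$ of $\tau_1$, and $|V_j|\le|U_j(x)|+\log2$. We call $V_j$ regular if $j$ is $M$-regular at $x$ for $\tau_1$, and $V_l'$ regular if $l$ is $M$-regular at $y$ for $\tau_2$. Regular intervals have length at most $\log(2+2M)$.

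\emph{Step 1: the regular scales of the two sides overlap.} By Proposition~\ref{prop:reg}(a), the regular $V_l'$ with $l<n$ have total length at least $\varphi n-O(1)$. By \eqref{eq:holder}, they are covered by the $V_j$ with $j<\Lambda n$, apart from a set of length $O(1)$. By Proposition~\ref{prop:reg}(b), outside a set of $x$ of measure $e^{-cn}$, the irregular $V_j$ with $j<\Lambda n$ have total length at most $\varphi n/4$.

At most $2\Lambda n$ of the intersections $V_j\cap V_l'$, with $j<\Lambda n$ and $l<n$, have positive length. Those shorter than $\varepsilon_0=\varphi/(8\Lambda)$ thus have total length at most $\varphi n/4$. Call $j$ \emph{paired} if $V_j$ is regular and $|V_j\cap V_l'|\ge\varepsilon_0$ for some regular $V_l'$. For large $n$, and outside the exceptional set of $x$, the number of paired $j<\Lambda n$ is therefore at least $a_1n$, where
\[
a_1=\frac{\varphi}{3\log(2+2M)} .
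\]

\emph{Step 2: paired scales contain rough intervals.} Let $j$ be paired with $l$, and let $E=\psi^{-1}(V_j\cap V_l')$. Then $E\subset A_j(x)$ and $h(E)\subset A_l(y)$. Moreover,
\[
\mu_1(E)=\tau_2(h(E))\ge\frac{1-e^{-\varepsilon_0}}{2+2M}\,\max\big(\mu_1(A_j(x)),\,\tau_2(A_l(y))\big).
\]
The bound on the oscillation of $w$ gives $\cN_1(\mu_1^{A_j(x)})\le4M$. So Lemma~\ref{lem:rigid} applies, with $\delta$ and $L$ depending only on $\beta_1,\beta_2$. It yields a $\delta$-rough dyadic interval in $A_j(x)$ of length at least $2^{-j-L-1}$.

\emph{Step 3: rough intervals containing $x$.} Fix $\ell$ with $2^{-\ell}\Lambda<a_1/4$. We have $A_j(x)\subset\overline{I_{j-\ell}(x)}$ unless the binary digits of $x$ in places $j-\ell+1,\dots,j$ all equal $1$. Apply Hoeffding's inequality in each residue class modulo $\ell$. Outside a set of $x$ of measure $e^{-cn}$, this exception occurs for at most $a_1n/2$ values $j<\Lambda n$.

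Put $L'=\ell+L+2$. Call a dyadic interval $I$ \emph{promising} if it contains a $\delta$-rough dyadic interval of length greater than $2^{-L'}|I|$. We have shown the following. Outside a set of $x\in I^0$ of measure $e^{-cn}$, some residue class modulo $L'$ contains at least $a_1n/(3L')$ indices $k<\Lambda n$ for which $I_k(x)$ is promising.

Now let $x$ be uniform in the unit dyadic interval containing $I^0$. Given a promising $I_k(x)$, the conditional probability that one of $I_k(x),\dots,I_{k+L'-1}(x)$ is $\delta$-rough is at least $2^{-L'}$. Azuma's inequality in each residue class then gives
\[
N_{\Lambda n+L'}(x)\ge\frac{2^{-L'}a_1}{6L'}\,n
\]
outside a further set of measure $e^{-cn}$. Since $N_n$ is nondecreasing in $n$, this proves \eqref{eq:rough}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rigid}}\label{sec:rigid}
Here constants may also depend on $M$ and $\omega$. Suppose the lemma fails. Then for each $n$ there is a counterexample with $\delta=1/n$ and $L=n$. We show that a limit of these has a real-analytic welding.

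\emph{Step 1: limits of the measures.} By Lemma~\ref{lem:N}(i), we may replace $E$ by a dyadic subinterval with $|E|\ge c|A|$ and $|h(E)|\ge c|A'|$. Map $E$ and $h(E)$ onto $[0,1]$ by increasing affine maps, and rescale the arguments of $g$ and $g_*$ accordingly. We obtain maps $g_n,g_{*,n}$ and increasing homeomorphisms $h_n$ of $[0,1]$ with $g_n=g_{*,n}\circ h_n$ on $[0,1]$. The map $h_n$ pushes a probability measure $\nu_n$ forward to a probability measure $\nu_n'$.

Both measures give an interval of length $t$ a mass between $ct^4$ and $Ct^\alpha$. Hence $h_n$ and $h_n^{-1}$ are uniformly H\"older with exponent $\alpha/4$. Along a subsequence, $h_n$ and $h_n^{-1}$ converge uniformly to a homeomorphism $h_\infty$ and its inverse. We may also assume that $\nu_n\to\nu$ and $\nu_n'\to\nu'$ weakly, so that $h_\infty$ pushes $\nu$ forward to $\nu'$.

The bounds $\cN_i\le M$ pass to weak limits by Fatou's lemma. So $\nu$ and $\nu'$ have full support and satisfy Lemma~\ref{lem:N}(ii), with $d=d_1$ and $d=d_2$ respectively. The intervals $[d_i-s,d_i+s]$ are disjoint, and bi-Lipschitz maps preserve dimension. Therefore
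\begin{equation}\label{eq:notlip}
h_\infty\text{ is not bi-Lipschitz on any subinterval.}
\end{equation}

\emph{Step 2: limits of the conformal maps.} Compose $g_n$ and $g_{*,n}$ with the same complex affine map, chosen so that $g_n(4i)=0$ and $g_n'(4i)=1$. This does not change the numbers $D_I$. The maps $g_n$ are univalent on $(-2,3)\times(0,\infty)$. Along a subsequence they converge there, locally uniformly, to a univalent map $g_\infty$.

By \eqref{eq:bloch}, the primitives of $\log g_n'$, normalized to vanish at $4i$, converge uniformly on $[0,1]^2$ to a primitive $B_\infty$ of $\log g_\infty'$. For each dyadic $I\subset[0,1]$, the number $D_I$ associated with $g_n$ tends to $0$. So $\operatorname{Re}B_\infty$ is affine on $[0,1]$. By Schwarz reflection, $B_\infty$ extends holomorphically across $(0,1)$. Hence so does $g_\infty$, with nonvanishing derivative.

Let $\mathcal Q=(-1,2)\times(0,2)$ and let $\mathcal Q_*$ be its reflection in $\R$. By Koebe's theorem, $g_n$ maps the disk $\{|z-4i|<1\}$ onto a set containing $\{|z|<\frac14\}$. Thus $G_n=1/g_n$ on $\mathcal Q$ and $H_n=1/g_{*,n}$ on $\mathcal Q_*$ are univalent and bounded by $4$. In particular their Dirichlet integrals are at most $16\pi$. Passing to a further subsequence, $G_n\to G=1/g_\infty$ and $H_n\to H$ locally uniformly. The function $G$ extends holomorphically across $(0,1)$, with $G'\ne0$.

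\emph{Step 3: the boundary identity survives.} For $0<t\le1$, the mean value inequality gives
\[
|G_n'(x+it)|^2\le\frac4{\pi t^2}\int_{|z-x-it|<t/2}|G_n'(z)|^2\,d^2z .
\]
Integrate this against $dh_n(x)$. A given $z$ is counted only for $x$ in an interval of length $t$, whose $dh_n$-measure is at most $Ct^{\alpha/4}$. By Cauchy--Schwarz, $\int_0^1|G_n'(x+it)|\,dh_n(x)\le Ct^{\alpha/8-1}$. Hence, for $0<\varepsilon\le1$,
\[
\int_0^1|G_n(x)-G_n(x+i\varepsilon)|\,dh_n(x)\le C\varepsilon^{\alpha/8}.
\]
The same argument with Lebesgue measure gives
\[
\int_0^1|H_n(v)-H_n(v-i\varepsilon)|\,dv\le C\varepsilon^{1/2}.
\]
Use $G_n=H_n\circ h_n$ on $[0,1]$, substitute $v=h_n(x)$, and let $n\to\infty$. This yields
\[
\int_0^1\big|G(h_\infty^{-1}(v)+i\varepsilon)-H(v-i\varepsilon)\big|\,dv\le C\varepsilon^{\alpha/8}.
\]
Letting $\varepsilon\to0$, the boundary values of the bounded holomorphic function $H$ agree almost everywhere on $(0,1)$ with the continuous function $G\circ h_\infty^{-1}$. By the Poisson representation, $H$ extends continuously to $(0,1)$ with these values.

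\emph{Step 4: reflection.} Fix $x_0\in(0,1)$, and let $G^{-1}$ be the holomorphic local inverse of $G$ at $x_0$. The function $G^{-1}\circ H$ is holomorphic in a lower half-disk centered at $h_\infty(x_0)$. It is continuous up to the diameter, where it takes the real values $h_\infty^{-1}$. By Schwarz reflection, $h_\infty^{-1}$ is real-analytic near $h_\infty(x_0)$. Being strictly increasing, it has positive derivative on some closed subinterval, so it is bi-Lipschitz there. This contradicts \eqref{eq:notlip}. \qed

\begin{thebibliography}{BCGJ89}
\bibitem[AB99]{AB99} M. Aizenman and A. Burchard, \emph{H\"older regularity and dimension bounds for random curves}, Duke Math. J. 99 (1999).
\bibitem[AJKS11]{AJKS11} K. Astala, P. Jones, A. Kupiainen and E. Saksman, \emph{Random conformal weldings}, Acta Math. 207 (2011), 203--254.
\bibitem[Bef08]{Bef08} V. Beffara, \emph{The dimension of the SLE curves}, Ann. Probab. 36 (2008).
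\bibitem[BP25]{BP25} N. Berestycki and E. Powell, \emph{Gaussian free field and Liouville quantum gravity}, Cambridge University Press, 2025.
\bibitem[BK23]{BK23} I. Binder and T. Kojar, \emph{Inverse of the Gaussian multiplicative chaos: Lehto welding of independent quantum disks}, preprint, 2023.
\bibitem[Bis88]{Bis88} C. J. Bishop, \emph{A counterexample in conformal welding concerning Hausdorff dimension}, Michigan Math. J. 35 (1988).
\bibitem[BCGJ89]{BCGJ89} C. J. Bishop, L. Carleson, J. B. Garnett and P. W. Jones, \emph{Harmonic measures supported on curves}, Pacific J. Math. 138 (1989).
\bibitem[BJ97]{BJ97} C. J. Bishop and P. W. Jones, \emph{Wiggly sets and limit sets}, Ark. Mat. 35 (1997).
\bibitem[BJPP97]{BJPP97} C. J. Bishop, P. W. Jones, R. Pemantle and Y. Peres, \emph{The dimension of the Brownian frontier is greater than 1}, J. Funct. Anal. 143 (1997).
\bibitem[CDP15]{CDP15} W.-K. Chen, N. Dafnis and G. Paouris, \emph{Improved H\"older and reverse H\"older inequalities for Gaussian random vectors}, Adv. Math. 280 (2015).
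\bibitem[FS25]{FS25} S. Fan and J. Sung, \emph{Quasi-invariance for SLE welding measures}, preprint, 2025.
\bibitem[Kah85]{Kah85} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985).
\bibitem[KMS23]{KMS23} A. Kupiainen, M. McAuley and E. Saksman, \emph{Conformal welding of independent Gaussian multiplicative chaos measures}, arXiv:2305.18062.
\bibitem[Mak89]{Mak89} N. G. Makarov, \emph{Probability methods in the theory of conformal mappings}, Algebra i Analiz 1 (1989).
\bibitem[RV14]{RV14} R. Rhodes and V. Vargas, \emph{Gaussian multiplicative chaos and applications: a review}, Probab. Surv. 11 (2014).
\bibitem[Roh91]{Roh91} S. Rohde, \emph{On conformal welding and quasicircles}, Michigan Math. J. 38 (1991).
\bibitem[She16]{She16} S. Sheffield, \emph{Conformal weldings of random surfaces: SLE and the quantum gravity zipper}, Ann. Probab. 44 (2016).
\end{thebibliography}
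\end{document}
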